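\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm,enumitem,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newlist{thenum}{enumerate}{1}
\setlist[thenum,1]{label=(\alph*),ref=\thetheorem(\alph*)}

\let\P\relax
\DeclareMathOperator{\P}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\KL}{KL}
\newcommand*{\inner}[2]{\langle #1,#2\rangle}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
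\newcommand*{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand*{\tO}{\widetilde O}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\Sph}{\mathbb{S}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\x}{\bm{x}}
\newcommand*{\y}{\bm{y}}
\newcommand*{\z}{\bm{z}}
\newcommand*{\g}{\bm{g}}
\newcommand*{\bv}{\bm{v}}
\newcommand*{\bw}{\bm{w}}
\newcommand*{\be}{\bm{e}}
\newcommand*{\B}{\bm{B}}
\newcommand*{\I}{\bm{I}}
\newcommand*{\bmu}{\bm{\mu}}
\newcommand*{\bSigma}{\bm{\varSigma}}
\newcommand*{\ER}{Erd\H{o}s--R\'enyi}

\begin{document}
\title{Adaptive edge queries and phase transitions\\ for detecting latent geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many pairs of vertices must be inspected to distinguish a random
geometric graph on the sphere in $\RR^d$ from an \ER{} graph with the same edge
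density $p$, when each pair may be chosen in light of the earlier answers.
The bounds available so far leave a quadratic gap, even for $p=1/2$.
We determine the answer up to logarithmic factors for every $p\le 1/2$ and every
$d$ that is at least polylogarithmic in $1/p$.
There are three phases: the number of queries is $d^{1/2}p^{-3/2}$ for
$d\le p^{-1}$, it is $dp^{-1}$ for $p^{-1}\le d\le p^{-3}$, and it is
$d^{2/3}p^{-2}$ for $d\ge p^{-3}$.
In the first two phases the optimal test explores the neighborhood of one
vertex; in the third, adaptivity is of no use.
For fixed $p$ the threshold is $d^{2/3}$ with no logarithmic loss.
The lower bounds combine the chain rule for the Kullback--Leibler divergence
with an expansion of the conditional law of a single latent position.
\end{abstract}

\section{Introduction}\label{se:intro}
Many networks are modeled by placing the vertices in a latent space and joining
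those that are close. In the standard high-dimensional model,
$\x_1,\ldots,\x_n$ are independent uniform points on the unit sphere
$\Sph^{d-1}\subset\RR^d$. We put
\begin{equation*}
W_{i,j}\coloneqq\sqrt d\,\inner{\x_i}{\x_j}
\qquad\text{and}\qquad
a_{i,j}\coloneqq\ind{W_{i,j}\ge\tau},
\end{equation*}
where $\tau\ge0$ is chosen so that $\P(a_{i,j}=1)=p\in(0,1/2]$.
The graph with adjacency matrix $[a_{i,j}]$ is denoted by $\cG(n,p,d)$.
As $d$ grows it approaches the \ER{} graph $\cG(n,p)$, and ten years of work
have located the transition at $d\asymp(np\log(1/p))^3$ over almost the whole
range of densities.

These results concern an observer who sees the entire graph. In a large network
the scarce resource is instead the number of pairs that can be inspected, and a
sensible observer lets each inspection depend on what has been found so far.
How many inspections does such an observer need? We answer this question.

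\subsection{An adaptive view of detection}
An \emph{$M$-query algorithm} asks for at most $M$ entries $a_{i,j}$, one after
another. It chooses each pair using the earlier answers and private randomness,
and finally accepts or rejects. There is no limit on computation.
Let $\Adv(n,p,d,M)$ be the largest difference, over all such algorithms, between
the acceptance probabilities under $\cG(n,p,d)$ and under $\cG(n,p)$.

The results on the entire graph give two bounds. One may read the subgraph
induced by about $\sqrt M$ vertices and count signed triangles, which succeeds
when $M\gg d^{2/3}(p\log(1/p))^{-2}$. Conversely, $M$ queries touch at most $2M$
vertices, so detection fails when $M\ll d^{1/3}(p\log(1/p))^{-1}$, in the ranges
where the transition is known. The first bound is the square of the second.
Sharper lower bounds exist when the pairs are fixed in advance
(see Section~\ref{se:related}), but to our knowledge the adaptive problem has
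remained open, even for $p=1/2$.

Our starting point is the argument that Liu and R\'acz~\cite{LR} used for soft
latent space graphs. They expand the Kullback--Leibler (KL) divergence by the
chain rule, use convexity to reveal every latent position but one, and control
the remaining average over a single vertex by concentration of measure.
They also point out that the convexity step may lose a polynomial factor.
We run the chain rule over queries rather than vertices, which makes it
compatible with adaptivity. We then arrange that every query has an endpoint
that has been queried only $O(\sqrt M)$ times, and this is the position that we
hide. Finally, we use the revealed positions only to linearize the conditional
probability of an edge, and we average the linear term over the posterior
\emph{before} squaring it. The posterior mean is controlled by a second use of
the same chain rule.

\subsection{Main result}
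Throughout the paper,
\begin{equation*}
L\coloneqq\log(d/p)
\qquad\text{and}\qquad
\Delta\coloneqq\min\bigl\{M^2p^3,\ Mp+M^{3/2}p^3\bigr\}.
\end{equation*}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that the following holds for all
$d\ge2$, $p\in(0,1/2]$, and $M\ge1$.
\begin{thenum}
\item\label{th:imp} For every $n$,
\begin{equation*}
\Adv(n,p,d,M)\le L^C\sqrt{\frac{1+\Delta}{d}}.
\end{equation*}
\item\label{th:pos} If $n\ge M$ and $d\ge L^C$, then
\begin{equation*}
\Adv(n,p,d,M)\ge1-C\sqrt{\frac d\Delta}.
\end{equation*}
\end{thenum}
\end{theorem}

Solving $\Delta=d$ shows that, for $d$ above a fixed power of $L$ and $n$ large,
the number of queries needed is, up to a factor $L^{O(1)}$,
\begin{equation*}
\begin{cases}
d^{1/2}p^{-3/2}&\text{if }d\le p^{-1},\\
d\,p^{-1}&\text{if }p^{-1}\le d\le p^{-3},\\
d^{2/3}p^{-2}&\text{if }d\ge p^{-3}.
\end{cases}
\end{equation*}
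Figure~\ref{fg:diag} shows the three phases.
For dense graphs we also remove the logarithms.

\begin{theorem}\label{th:dense}
Fix $p\in(0,1/2]$ and let $d\to\infty$.
If $M/d^{2/3}\to0$, then $\Adv(n,p,d,M)\to0$.
If $M/d^{2/3}\to\infty$ and $n\ge M$, then $\Adv(n,p,d,M)\to1$.
\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.8,yscale=0.85]
\fill[red!30] (0,0)--(0,1.5)--(1,2)--(3,4)--(4.5,5)--(4.5,0)--cycle;
\fill[green!30] (0,1.5)--(1,2)--(3,4)--(4.5,5)--(4.5,5.4)--(0,5.4)--cycle;
\draw[thick] (0,1.5)--(1,2)--(3,4)--(4.5,5);
\draw[dashed] (0,2)--(3,4);
\draw[dotted,thick] (0,1)--(4.5,2.5);
\draw[->] (0,0)--(4.7,0) node[right] {$d$};
\draw[->] (0,0)--(0,5.7) node[left] {$M$};
\node[below] at (1,0) {$p^{-1}$};
\node[below] at (3,0) {$p^{-3}$};
\node[left] at (0,1.4) {$p^{-3/2}$};
\node[left] at (0,2.1) {$p^{-2}$};
\node[left] at (0,4) {$p^{-4}$};
\node at (1.2,4.4) {Possible};
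\node at (3.3,1) {Impossible};
\end{tikzpicture}
\caption{Phase diagram for detection with $M$ adaptive queries, on logarithmic
axes. The dashed line is the cost of reading an induced subgraph. The dotted
line is the lower bound that follows from counting the vertices touched.}
\label{fg:diag}
\end{figure}

\begin{remark}
The quantity $\Delta$ counts triangles. Reading an induced subgraph uncovers
about $M^{3/2}p^3$ of them. Finding neighbors of one vertex and then querying
pairs of these neighbors uncovers about $\min\{M^2p^3,Mp\}$.
Theorem~\ref{th:main} says that, up to logarithms, geometry can be detected
exactly when one of these two strategies finds $d$ triangles.
\end{remark}

\begin{remark}
For $d\ge p^{-3}$ a test that fixes its queries in advance is optimal among all
adaptive tests, up to logarithms. For $d=p^{-a}$ with $0<a<3$, the adaptive test
beats by a power of $p$ every test that reads an induced subgraph, by
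\cite{DMSWX2}, as well as the low-degree lower bound for nonadaptive tests
in~\cite{BB}. We do not determine the complexity of unrestricted nonadaptive
tests in this range.
\end{remark}

\begin{remark}
Some lower bound on $d$ is needed for the formula above: when $d=2$ and $p$ is
small, two neighbors of a vertex are adjacent with constant probability, so
$O(1/p)$ queries suffice. The exact powers of $L$ when $p\to0$, and the effect of
having fewer than $M$ vertices, are not determined here.
\end{remark}

\subsection{Related work}\label{se:related}
High-dimensional random geometric graphs were introduced by Devroye, Gy\"orgy,
Lugosi, and Udina~\cite{DGLU}. Bubeck, Ding, Eldan, and R\'acz~\cite{BDER}
proposed the signed triangle statistic and found the threshold $d\asymp n^3$ for
fixed $p$. The chain rule was brought to this problem by Brennan, Bresler, and
Nagaraj~\cite{BBN}, and developed for soft graphs in~\cite{LR} and for sparse
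graphs by Liu, Mohanty, Schramm, and Yang~\cite{LMSY}.
Mao, Wu, and Xu~\cite{MWX} showed for smooth kernels that the loss caused by
revealing the positions can be avoided by averaging over the posterior. We follow
this principle, with different estimates.
Du, Mao, Sun, Wu, and Xu proved indistinguishability for
$d\gg(np\log(1/p))^3$, first when $d\ge(1+\delta)n$~\cite{DMSWX1} and then when
$n^{-1+\delta}\le p=o(1)$~\cite{DMSWX2}; see also Hunter, Milojevi\'c, and
Sudakov~\cite{HMS}.

Partial observations have been studied when the set of observed pairs is fixed.
Brennan, Bresler, and Huang~\cite{BBH} compared masked Wishart matrices with
masked Gaussian matrices. Bangachev and Bresler~\cite{BB}, working in the
nonadaptive model of Mardia, Verchand, and Wein~\cite{MVW}, showed that low-degree
polynomials in $M$ fixed entries cannot detect geometry when
$d\ge(M^{1/2}p)^{3+\delta}$. For $d\ge p^{-3}$, Theorem~\ref{th:imp} extends this
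conclusion to all tests and to adaptive queries.

Adaptive edge queries have been studied for cliques~\cite{FGNRT}, planted
cliques~\cite{RS}, and fixed subgraphs~\cite{CFGH}. Searching inside a
neighborhood is the usual way to find a triangle in the last of these settings,
and our adaptive test is built on it.

\subsection{Organization}
Section~\ref{se:pre} collects notation and standard tools.
Section~\ref{se:imp} proves Theorem~\ref{th:imp} and the first half of
Theorem~\ref{th:dense}. Section~\ref{se:pos} analyzes the two tests and proves
Theorem~\ref{th:pos}, which contains the second half of Theorem~\ref{th:dense}.

\section{Notations and preliminaries}\label{se:pre}
The letters $C,c$ denote positive absolute constants that may change from line to
line. We write $X\lesssim Y$ if $X\le L^CY$, and $X=\tO(Y)$ if
$\abs X\lesssim Y$. We assume from now on that $d\ge L^{C_0}$, where $C_0$ is a
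large absolute constant chosen last; the hidden exponents never depend on $C_0$.
Thus $L$ is large, and each quantity of the form $\tO(d^{-c})$ that appears below
may be taken to be smaller than $L^{-10}$. We set
\begin{equation*}
R\coloneqq15\sqrt L,\qquad\varepsilon\coloneqq e^{-40L},\qquad
\xi_{i,j}\coloneqq a_{i,j}-p.
\end{equation*}
The operator and Frobenius norms are $\norm\cdot$ and $\norm\cdot_F$.
We write $\x_U=(\x_i)_{i\in U}$ and $\x_{-j}=(\x_i)_{i\ne j}$.

The \emph{transcript} of a deterministic algorithm that never repeats a query is
its sequence of answers $\sigma=(a_t)_t$, and $\cF_t$ is the $\sigma$-field
generated by the first $t$ answers. Sums over $t$ run over the queries actually
made. Let $\Q$ denote the law under $\cG(n,p)$. The next statement combines
Pinsker's inequality, the chain rule, and the bound of the KL divergence by the
$\chi^2$-divergence.

\begin{proposition}[Chain rule]\label{pp:chain}
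Consider any law of the graph, and let $\pi_t$ be the conditional probability
that $a_t=1$ given $\cF_{t-1}$. The total variation distance between the law of
$\sigma$ and its law under $\Q$ is at most $\sqrt{K/2}$, where $K$ is their KL
divergence, and
\begin{equation*}
K\le\frac2p\E\sum_t(\pi_t-p)^2.
\end{equation*}
\end{proposition}

We use two inequalities for martingales and two for log-concave measures.

\begin{proposition}[Freedman~\cite{Fr}; Burkholder, see~\cite{HH}]\label{pp:mart}
Let $(X_t)$ be a martingale with $X_0=0$ and predictable quadratic variation
$(V_t)$. If its increments are bounded by $b$ in absolute value, then for
$v,z>0$,
\begin{equation*}
\P\bigl(\abs{X_t}\ge\sqrt{2vz}+bz\text{ and }V_t\le v\text{ for some }t\bigr)
\le2e^{-z}.
\end{equation*}
Without any boundedness assumption,
$\E\max_tX_t^4\le C\E\bigl(\sum_t(X_t-X_{t-1})^2\bigr)^2$.
\end{proposition}

\begin{proposition}[\v Sid\'ak~\cite{Si}; Pr\'ekopa~\cite{Pr}]\label{pp:convex}
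A centered Gaussian vector $(X_u)$ satisfies
$\P(\abs{X_u}\le b_u\text{ for all }u)\ge\prod_u\P(\abs{X_u}\le b_u)$.
If $A\subset\RR^m\times\RR$ is convex, then the volume of
$\{\z:(\z,t)\in A\}$ is a log-concave function of $t$.
\end{proposition}

If $\x$ is uniform on $\Sph^{m-1}$ and $\z$ is a unit vector, then
$W=\sqrt d\inner{\x}{\z}$ has density
\begin{equation*}
\varphi_m(w)=\frac{\Gamma(m/2)}{\sqrt{\pi d}\,\Gamma((m-1)/2)}
\Bigl(1-\frac{w^2}d\Bigr)^{(m-3)/2},\qquad\abs w<\sqrt d.
\end{equation*}
Note that the scale is $\sqrt d$ for every $m$. Let $\varphi$ be the standard
normal density. For $0\le d-m\lesssim d^{1/3}$, Stirling's formula and the usual
bound on the measure of a spherical cap give
\begin{equation}\label{eq:coord}
\varphi_m(w)=\varphi(w)\Bigl(1+\tO\Bigl(\frac{1+d-m}d\Bigr)\Bigr)
\quad(\abs w\le2R),\qquad
\P(W\ge w)\le e^{-w^2/3}\quad(w\ge0).
\end{equation}
In particular $\tau\le\sqrt{3L}$, and the normal tail at $\tau$ is
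$p(1+\tO(1/d))$. Define
\begin{equation*}
\alpha\coloneqq\varphi_d(\tau),\qquad
\beta\coloneqq\int_\tau^{\sqrt d}w\varphi_d(w)\,dw=\alpha\frac{d-\tau^2}{d-1},
\qquad\lambda\coloneqq\frac\alpha{p(1-p)}.
\end{equation*}
The normal hazard rate at $\tau$ lies between $\sqrt{2/\pi}$ and $\tau+1$. Hence
\begin{equation}\label{eq:alpha}
p/2\le\alpha\lesssim p,\qquad p/2\le\beta\lesssim p,\qquad\lambda\lesssim1.
\end{equation}

The last lemma of this section converts information about the latent positions
into a bound on their mean Gram matrix. It does not depend on the number of
points.

\begin{lemma}\label{lm:transport}
Let $\x_i$, $i\in U$, be independent and uniform on $\Sph^{d-1}$.
\begin{thenum}
\item\label{lm:mgf} If $\B$ is symmetric with zero diagonal and
$\norm\B_F\le\sqrt d/4$, then
\begin{equation*}
\E\exp\Bigl(\sum_{i<j}B_{i,j}W_{i,j}\Bigr)\le\exp\bigl(2\norm\B_F^2\bigr).
\end{equation*}
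\item\label{lm:mean} Suppose that a law $\nu$ has KL divergence $J\le d/8$ from
the law of $\x_U$. Let $\bmu$ have zero diagonal and off-diagonal entries
$\E_\nu W_{i,j}$. Then $\norm\bmu_F^2\le32J$.
\end{thenum}
\end{lemma}
\begin{proof}
Write $\x_i=\g_i/\norm{\g_i}$ with $\g_i$ standard normal, and let
$r=\E\norm{\g_i}$, so that $r^2\ge d/2$. Put $b=\sqrt d/r^2\le2/\sqrt d$.
For $i\ne j$ we have $W_{i,j}=b\E[\inner{\g_i}{\g_j}\mid\x_U]$.
By Jensen's inequality the expectation in (a) is at most
$\det(\I-b\B)^{-d/2}$. Since $\B$ has trace zero, $\norm{b\B}\le1/2$, and
$-\log(1-x)\le x+x^2$ for $\abs x\le1/2$, part (a) follows.

For (b), take $\B=s\bmu$ in the variational formula for the KL divergence:
\begin{equation*}
\tfrac s2\norm\bmu_F^2\le J+2s^2\norm\bmu_F^2
\qquad\text{whenever }0\le s\norm\bmu_F\le\sqrt d/4.
\end{equation*}
If $\norm\bmu_F>2\sqrt d$, the choice $s=\sqrt d/(4\norm\bmu_F)$ gives $J>d/8$.
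Hence $s=1/8$ is allowed, and it gives the claim.
\end{proof}

\section{Impossibility of detecting geometry with few queries}\label{se:imp}
We first compute the conditional probability of an edge when only one latent
position is hidden. We then modify the algorithm so that this computation applies
to every query, and sum the resulting estimates in two regimes of $M$.

\subsection{Hiding one latent position}
The following proposition concerns fixed vectors, so it is unaffected by the way
in which they were selected. The number of constraints may exceed $d$.

\begin{proposition}\label{pp:one}
Let $\y_u$ ($u\in S$) and $\z$ be unit vectors in $\RR^d$ whose pairwise inner
products are at most $R/\sqrt d$ in absolute value. Let $a_u\in\{0,1\}$ and
$\xi_u=a_u-p$, and put
\begin{equation}\label{eq:khH}
k\coloneqq\sum_u\abs{\xi_u},\qquad
h\coloneqq\lambda\sum_u\xi_u\inner{\y_u}{\z},\qquad
H\coloneqq\max_u\Bigl\lvert\sum_{v\ne u}\xi_v\inner{\y_v}{\y_u}\Bigr\rvert.
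\end{equation}
Suppose $k\lesssim d^{1/3}$. Let $\x$ be uniform on $\Sph^{d-1}$ and let $\Omega$
be the event that $\ind{\sqrt d\inner{\x}{\y_u}\ge\tau}=a_u$ for all $u$. Then
$\P(\sqrt d\abs{\inner{\x}{\z}}>R\mid\Omega)\le2\varepsilon$, and
\begin{equation}\label{eq:one}
\P\bigl(\sqrt d\inner{\x}{\z}\ge\tau\mid\Omega\bigr)
=p+\beta h+\tO\biggl(ph^2+\frac{pk}{\sqrt d}
\Bigl(H+\frac{k^2}d+\frac1{\sqrt d}\Bigr)+\varepsilon\biggr).
\end{equation}
\end{proposition}

The proof conditions on a few coordinates of $\x$, so we need a class of problems
that is closed under such conditioning. A \emph{configuration} consists of unit
vectors $\y_u\in\RR^m$, thresholds $\tau_u$, and bits $a_u$, for $u\in S$.
It is \emph{regular} if
\begin{equation*}
0\le d-m\le C,\qquad
\abs{\inner{\y_u}{\y_v}}\lesssim d^{-1/2}\ \ (u\ne v),\qquad
\abs{\tau_u-\tau}\lesssim d^{-1/2},\qquad k\lesssim d^{1/3}.
\end{equation*}
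A unit vector $\z$ is \emph{admissible} if
$\abs{\inner{\y_u}{\z}}\lesssim d^{-1/2}$ for all $u$.
The constants in our conclusions depend on the constants in these hypotheses.
This is harmless, since at most three nested conditionings occur.
We keep the notation \eqref{eq:khH}, and put $s_u=2a_u-1$ and
$\theta=(k+1)/\sqrt d\lesssim d^{-1/6}$. For $\x$ uniform on $\Sph^{m-1}$, let
\begin{equation*}
\Omega_t\coloneqq\bigl\{s_u(\sqrt d\inner{\x}{\y_u}-\tau_u)\ge-t
\text{ for all }u\bigr\},\qquad P(t)\coloneqq\P(\Omega_t),\qquad
\Omega\coloneqq\Omega_0.
\end{equation*}

\begin{lemma}\label{lm:volume}
A regular configuration satisfies $-\log P(-3/L)\lesssim k+1$. Moreover,
\begin{equation*}
\log P(t)-\log P(-t)\lesssim(k+1)(t+d^{-1/2})
\qquad\text{for }0\le t\le1/(2L).
\end{equation*}
\end{lemma}
\begin{proof}
Let $S_1=\{u:a_u=1\}$ if $\tau>2$, and $S_1=S$ otherwise. In the second case
$p\ge c$, so in both cases $\abs{S_1}\le Ck$. Put
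$\bv=(2\tau+5)\sum_{u\in S_1}s_u\y_u$. By regularity, $\norm\bv^2\lesssim k$ and
\begin{equation*}
\bigl\lvert\inner{\bv}{\y_u}-(2\tau+5)s_u\ind{u\in S_1}\bigr\rvert\le1/L
\qquad\text{for all }u.
\end{equation*}
Let $A$ be the set of $\g\in\RR^m$ with $\abs{\inner{\g}{\y_u}}\le1$ for
$u\in S_1$ and $\abs{\inner{\g}{\y_u}}\le\tau-6/L$ for $u\notin S_1$.
For a standard normal $\g$, each condition of the second kind fails with
probability at most $\min\{Cp,1/2\}$. \v Sid\'ak's inequality gives
$\P(\g\in A)\ge e^{-Ck}$. Since $A$ is symmetric,
\begin{equation*}
\P(\g\in\bv+A)
=e^{-\norm\bv^2/2}\E[\cosh\inner{\g}{\bv}\ind{\g\in A}]\ge e^{-\tO(k)}.
\end{equation*}
If $\g\in\bv+A$ and $\abs{\sqrt d/\norm\g-1}\le L^{-2}$, then $\x=\g/\norm\g$
satisfies $s_u\sqrt d\inner{\x}{\y_u}\ge\tau+2$ for $u\in S_1$ and
$\sqrt d\inner{\x}{\y_u}\le\tau-4/L$ for $u\notin S_1$. Thus $\Omega_{-3/L}$
occurs. The condition on the norm fails with probability at most
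$2e^{-cd/L^4}$, which is negligible in comparison. This proves the first claim.

For the second, let $V(t)$ be the probability of the same constraints for a
uniform point in the unit \emph{ball}. By Proposition~\ref{pp:convex}, $\log V$
is concave. Write the point as $\rho\x$ with $\rho$ independent of $\x$.
Except with probability $e^{-\sqrt d/2}$ we have $\rho\ge1-d^{-1/2}$, and then
dividing by $\rho$ moves each threshold by at most $t_0\coloneqq L/\sqrt d$.
By the first claim the exceptional probability is negligible, so
\begin{equation*}
\log P(t-t_0)-1/d\le\log V(t)\le\log P(t+t_0)+1/d
\qquad\text{for }-2/L\le t\le1.
\end{equation*}
In particular $-\log V(-2/L)\lesssim k+1$. Since $\log V$ is concave,
nondecreasing, and nonpositive, it is $\tO(k+1)$-Lipschitz on $[-1/L,\infty)$.
It remains to note that
\begin{equation*}
\log P(t)-\log P(-t)\le\log V(t+t_0)-\log V(-t-t_0)+2/d.\qedhere
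\end{equation*}
\end{proof}

Now fix an admissible $\z$ and let $e_u=\inner{\y_u}{\z}$. Conditioning on
$\sqrt d\inner{\x}{\z}=w$ turns $\Omega$ into the corresponding event for a
configuration in $\z^\perp$, which we call the \emph{slice} at $w$. Its vectors
$\y_u'=(\y_u-e_u\z)/\sqrt{1-e_u^2}$ do not depend on $w$, and
$\inner{\y_u'}{\y_v'}=\inner{\y_u}{\y_v}+\tO(1/d)$. Its thresholds are
\begin{equation}\label{eq:slice}
\tau_u(w)=\frac{\tau_u-we_u}{\sqrt{(1-w^2/d)(1-e_u^2)}}
=\tau_u-we_u+\tO\Bigl(\frac{1+w^2}d\Bigr)
\qquad\text{for }\abs w\le d^{1/4}.
\end{equation}
So slices with $\abs w\le R$ are again regular. Define
\begin{equation*}
\psi(w)\coloneqq\log\P\bigl(\Omega\mid\sqrt d\inner{\x}{\z}=w\bigr)
-\log\P\bigl(\Omega\mid\inner{\x}{\z}=0\bigr).
\end{equation*}
Given $\Omega$, the density of $\sqrt d\inner{\x}{\z}$ is proportional to
$\varphi_me^\psi$.

\begin{lemma}\label{lm:apriori}
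For a regular configuration and an admissible $\z$, we have
$\abs{\psi(w)}\lesssim\theta$ for $\abs w\le R$, and
$\int_{\abs w>R}\varphi_me^\psi\le\varepsilon$.
\end{lemma}
\begin{proof}
For $\abs w\le d^{1/4}$, \eqref{eq:slice} gives
$\abs{\tau_u(w)-\tau_u(0)}\lesssim(1+\abs w)/\sqrt d$.
Lemma~\ref{lm:volume}, applied to the slice at $0$, shows that
$\abs{\psi(w)}\lesssim\theta(1+\abs w)$ in this range. It also shows that
$\psi(w)\lesssim k+1$ for all $w$. In particular $\psi(w)\le\abs w$ for
$R<\abs w\le d^{1/4}$. By \eqref{eq:coord}, the integral is therefore at most
$e^{-R^2/4}+2e^{-\sqrt d/3+\tO(d^{1/3})}\le\varepsilon$.
\end{proof}

This rough estimate improves itself, because the derivative with respect to one
threshold is a conditional density of the kind just estimated.

\begin{lemma}\label{lm:boot}
For a regular configuration, an admissible $\z$, and $\abs w\le R$,
\begin{equation*}
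\psi(w)=wh+\tO\Bigl(\frac k{\sqrt d}\bigl(H+\theta^2+d^{-1/2}\bigr)\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Consider any regular configuration. Let $\psi_u$ be the function $\psi$ obtained
by deleting constraint $u$ and taking $\y_u$ as the direction. The probability of
$\Omega$ is a continuously differentiable function of the thresholds, and
\begin{equation*}
\frac{\partial\log\P(\Omega)}{\partial\tau_u}
=-s_u\frac{\varphi_m(\tau_u)e^{\psi_u(\tau_u)}}
{\int_{s_u(w-\tau_u)\ge0}\varphi_m(w)e^{\psi_u(w)}\,dw}.
\end{equation*}
Suppose that $\abs{\psi_u}\lesssim\delta$ on $[-R,R]$, where
$d^{-1/2}\le\delta\lesssim d^{-1/6}$. By \eqref{eq:coord} and the tail bound in
Lemma~\ref{lm:apriori}, up to factors $1+\tO(\delta)$ the numerator is $\alpha$,
and the denominator is $p$ if $a_u=1$ and $1-p$ if $a_u=0$. Hence
\begin{equation}\label{eq:face}
\frac{\partial\log\P(\Omega)}{\partial\tau_u}=-\lambda\xi_u(1+\tO(\delta)).
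\end{equation}

Suppose next that \eqref{eq:face} holds for all $u$ for the vectors $\y_u'$ and
for all thresholds on the segment from $(\tau_u(0))_u$ to $(\tau_u(w))_u$.
Integrating along the segment and using \eqref{eq:slice}, we obtain
\begin{equation}\label{eq:integrate}
\psi(w)=\sum_u\lambda\xi_u(1+\tO(\delta))\bigl(we_u+\tO(1/d)\bigr)
=wh+\tO\bigl(k\delta/\sqrt d\bigr).
\end{equation}
By Lemma~\ref{lm:apriori}, the value $\delta=\theta$ is always allowed. So
$\psi(w)=wh+\tO(\theta^2)$ for \emph{every} regular configuration and admissible
direction.

Apply this conclusion to each configuration on the segment, with constraint $u$
deleted and with direction $\y_u'$. The role of $h$ is played by
$\lambda\sum_{v\ne u}\xi_v\inner{\y_v'}{\y_u'}=\tO(H+k/d)$. Hence
$\abs{\psi_u}\lesssim H+\theta^2$ on $[-R,R]$, and we may use
\eqref{eq:integrate} again with $\delta=H+\theta^2+d^{-1/2}$.
\end{proof}

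\begin{proof}[Proof of Proposition~\ref{pp:one}]
By Lemma~\ref{lm:apriori}, $\int\varphi_de^\psi\ge1/2$, and the tail bound
follows. Let $\eta=h^2+kd^{-1/2}(H+\theta^2+d^{-1/2})$. By Lemma~\ref{lm:boot},
$e^{\psi(w)}=1+wh+\tO(\eta)$ on $[-R,R]$. Therefore
\begin{equation*}
\int_{w\ge\tau}\varphi_de^\psi=p+\beta h+\tO(p\eta+\varepsilon)
\qquad\text{and}\qquad
\int\varphi_de^\psi=1+\tO(\eta+\varepsilon).
\end{equation*}
Taking the ratio gives \eqref{eq:one}.
\end{proof}

\subsection{Preparing the algorithm}\label{se:prepare}
We turn to Theorem~\ref{th:imp}. We may assume that $1+\Delta\le d/L^{C_0}$,
since otherwise the bound is trivial. This implies $d\ge L^{C_0}$ and
$M\le e^{2L}$. From now on,
\begin{equation*}
D\coloneqq\lceil\sqrt M\rceil,\qquad\kappa\coloneqq p\sqrt M+1,\qquad
\theta\coloneqq\kappa/\sqrt d.
\end{equation*}
Since $M^{3/2}p^3\le\Delta$, we have $\kappa^3\lesssim d$.
By averaging over the private randomness, we may assume that the algorithm is
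deterministic. We may also assume that it never repeats a query. Both models are
exchangeable, so we may label the vertices in order of first appearance and take
$n=2M$. We make three further modifications.

\emph{Adding queries.} Call a vertex a \emph{hub} once it has appeared in $D$ of
the original queries. There are at most $2D$ hubs. When a vertex becomes a hub,
we immediately query all unknown pairs between it and the earlier hubs, and we
call the new hub the \emph{owner} of these queries. Two simultaneous new hubs are
processed one after the other. An original query whose answer is already known is
skipped. Any other original query has an endpoint that is not a hub, and we
choose such an endpoint as its owner.

The new algorithm learns everything that the old one did and makes at most
$M+2D^2\le9M$ queries. Write the $t$th query as $(j_t,i_t)$ with owner $j_t$, and
let $\xi_t=a_t-p$. Let $S_t(j)$ be the set of vertices paired with $j$ before
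time $t$, and let $S_t=S_t(j_t)$. By construction,
\begin{equation}\label{eq:owner}
\abs{S_t}<3D\qquad\text{for every }t.
\end{equation}

\emph{Stopping.} We halt as soon as some vertex has more than $6pD+10L$ edges
among its first $3D$ queries, or more than $16pM+10L$ edges have been found in
total. A binomial variable with mean $b$ exceeds $x$ with probability at most
$e^{(e-1)b-x}$. So under $\Q$ we halt with probability at most
$(n+1)e^{-10L}\le1/d$, and stopping lowers the total variation distance by at
most this amount. Put $k_t(j)=\sum_{u\in S_t(j)}\abs{\xi_{j,u}}$. Every
transcript now satisfies
\begin{equation}\label{eq:weights}
k_t(j)\lesssim\kappa\quad\text{whenever }\abs{S_t(j)}\le3D,
\qquad\text{and}\qquad\sum_t\abs{\xi_t}\lesssim pM+1.
\end{equation}

\emph{Conditioning.} We condition the latent positions on the event that
$\abs{W_{i,j}}\le R$ for all $i\ne j$. By \eqref{eq:coord} this event fails with
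probability at most $\varepsilon$. Until the end of Section~\ref{se:large},
$\P$ and $\E$ refer to the conditioned law.

By Proposition~\ref{pp:chain}, Theorem~\ref{th:imp} follows once we show that the
modified algorithm satisfies
\begin{equation}\label{eq:goal}
K\lesssim(1+\Delta)/d.
\end{equation}

\begin{lemma}\label{lm:step}
Suppose that $k_t(j)\lesssim\kappa$ and $i\notin S_t(j)\cup\{j\}$. Then
$\P(a_{j,i}=1\mid\cF_{t-1},\x_{-j})$ is given by the right-hand side of
\eqref{eq:one} with $S=S_t(j)$, $\y_u=\x_u$, $\z=\x_i$, and with $e^{-35L}$ in
place of $\varepsilon$. In particular,
\begin{equation}\label{eq:rough}
\bigl\lvert\P(a_{j,i}=1\mid\cF_{t-1},\x_{-j})-p\bigr\rvert
\lesssim\frac{p\,k_t(j)}{\sqrt d}+e^{-35L}\lesssim p\theta.
\end{equation}
\end{lemma}
\begin{proof}
A deterministic algorithm produces a given transcript exactly when the graph
agrees with the answers in it. Hence, given $\cF_{t-1}$ and $\x_{-j}$, the point
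$\x_j$ is uniform on the part of $\Omega$ where $\abs{W_{j,u}}\le R$ for all
$u\ne j$. For $u\notin S$, Proposition~\ref{pp:one} shows that this restriction
removes a fraction at most $2\varepsilon$ of $\Omega$. For $u\in S$, apply the
proposition with constraint $u$ deleted and $\z=\x_u$. Constraint $u$ has
conditional probability at least $p/2$, so the fraction removed is at most
$4\varepsilon/p$. Finally, $4n\varepsilon/p\le e^{-35L}$.
The bound \eqref{eq:rough} follows since $\abs h$ and $H$ are
$\tO(k/\sqrt d)$.
\end{proof}

Taking $j=j_t$ and averaging shows that $\pi_t=p(1+\tO(\theta))$ for every query.

\subsection{Estimating the divergence in the small budget regime}
Suppose that $M\le p^{-2}$, so that $\Delta=M^2p^3$. For each query, apply
\eqref{eq:rough} to the endpoint with the smaller value of $k_t$, and average
over the revealed positions. This gives
\begin{equation*}
(\pi_t-p)^2\lesssim\frac{p^2}d\,k_t(i_t)\,k_t(j_t)+e^{-70L}.
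\end{equation*}
The queried pairs are distinct and $k_t(j)$ is nondecreasing in $t$. Hence
\begin{equation*}
\sum_tk_t(i_t)k_t(j_t)\le\Bigl(2\sum_t\abs{\xi_t}\Bigr)^2\lesssim(pM+1)^2.
\end{equation*}
Proposition~\ref{pp:chain} yields $K\lesssim(M^2p^3+1)/d$, which is
\eqref{eq:goal}.

\subsection{Estimating the divergence in the large budget regime}\label{se:large}
Suppose now that $M>p^{-2}$. Then
\begin{equation}\label{eq:regime}
1\le Mp\le\Delta\le d/L^{C_0}
\qquad\text{and}\qquad Mp+M^{3/2}p^3\le2\Delta.
\end{equation}
Let $\bmu$ be the posterior mean of the Gram matrix given the entire transcript:
$\mu_{u,i}=\E[W_{u,i}\mid\sigma]$ for $u\ne i$, and $\mu_{i,i}=0$.
Its entries lie in $[-R,R]$. The first step is to express the divergence in terms
of $\bmu$.

\begin{lemma}\label{lm:linear}
We have
\begin{equation*}
K\lesssim\frac{Mp}d+\frac pd\E\sum_t
\Bigl(\sum_{u\in S_t}\xi_{j_t,u}\,\mu_{u,i_t}\Bigr)^2.
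\end{equation*}
\end{lemma}
\begin{proof}
We claim that with probability at least $1-e^{-10L}$,
\begin{equation}\label{eq:field}
\Bigl\lvert\sum_{u\in S_t(j)\setminus\{i\}}\xi_{j,u}W_{u,i}\Bigr\rvert
\lesssim\sqrt\kappa
\qquad\text{for all $i\ne j$ and all $t$ with }\abs{S_t(j)}\le3D.
\end{equation}
Fix $i,j$ and use the filtration generated by $\cF_t$ and $\x_{-j}$. The
coefficients $W_{u,i}$ are known from the start and bounded by $R$.
By \eqref{eq:weights} and \eqref{eq:rough}, each of the at most $3D$ variables
$\xi_{j,u}$ has conditional mean $\tO(p\theta)$ and conditional variance at most
$2p$. The total drift is $\tO(\kappa^2/\sqrt d)=\tO(\sqrt\kappa)$, and the
predictable quadratic variation is $\tO(\kappa)$. Freedman's inequality and a
union bound prove the claim.

Let $T_t=\sum_{u\in S_t}\xi_{j_t,u}W_{u,i_t}$, and define $r_t$ by
\begin{equation*}
\P(a_t=1\mid\cF_{t-1},\x_{-j_t})=p+\frac{\beta\lambda}{\sqrt d}T_t+r_t.
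\end{equation*}
On the event \eqref{eq:field}, both $h$ and $H$ in Lemma~\ref{lm:step} are
$\tO(\sqrt{\kappa/d})$. Since $\kappa^3\lesssim d$, this gives
\begin{equation*}
\abs{r_t}\lesssim p\Bigl(\frac{\kappa^{3/2}}d+\frac{\kappa^3}{d^{3/2}}\Bigr)
\lesssim\frac p{\sqrt d}.
\end{equation*}
Off that event, $\abs{r_t}\lesssim p$. Thus $\E\sum_tr_t^2\lesssim Mp^2/d$.
The set $S_t$, the endpoints, and the coefficients $\xi_{j_t,u}$ are
$\cF_{t-1}$-measurable, so by the tower property
\begin{equation*}
\pi_t-p=\E\Bigl[\frac{\beta\lambda}{\sqrt d}
\sum_{u\in S_t}\xi_{j_t,u}\,\mu_{u,i_t}+r_t\Bigm|\cF_{t-1}\Bigr].
\end{equation*}
Jensen's inequality, \eqref{eq:alpha}, and Proposition~\ref{pp:chain} finish the
proof.
\end{proof}

The matrix $\bmu$ depends on all the answers, so we need cancellation in these
sums that holds for every vector at once. We obtain it from a discrepancy bound
by passing to level sets, in the spirit of Bilu and Linial~\cite{BL}.
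Let $D_i$ be the total number of queries that contain $i$.

\begin{lemma}\label{lm:disc}
With probability at least $1-e^{-10L}$, every vertex $i$ and every
$\bv\in[-R,R]^n$ satisfy
\begin{equation}\label{eq:disc}
\sum_{t:\,i_t=i}\Bigl(\sum_{u\in S_t}\xi_{j_t,u}v_u\Bigr)^2
\lesssim D_i+\sum_uv_u^2\bigl(\kappa+p\min\{D_u,D_i\}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix a set $J$ of $\rho\ge1$ vertices, signs $s_j$ and integers $0\le n_j\le3D$
for $j\in J$, and a vector $\bv\in\{0,\pm1\}^n$ with support $V$ of size
$q\ge1$. Let $N(j)$ be the set of partners of $j$ in its first $n_j$ queries, and
let $N=\sum_{j\in J}\abs{N(j)\cap V}\le3D\rho$. Consider
\begin{equation*}
X=\sum_{j\in J}s_j\sum_{u\in N(j)}\xi_{j,u}v_u=\sum_tc_t\xi_t.
\end{equation*}
The coefficients $c_t$ are predictable and bounded by $2$, and at most $N$ of
them are nonzero. Since $\kappa\theta^2\lesssim1$, the drift of this sum is
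$\tO(pN\theta)=\tO(\sqrt{pN\rho})$. Its predictable quadratic variation is at
most $8pN$. For given $\rho$ and $q$ there are at most $e^{CL(\rho+q)}$ choices
of the data, and $N\le18M$. By Freedman's inequality and a union bound over the
data and the value of $N$, with probability at least $1-e^{-10L}$ every choice
satisfies
\begin{equation}\label{eq:jumbled}
\abs X\lesssim\sqrt{pN(\rho+q)}+\rho+q.
\end{equation}

Assume this event, and fix $i$ and $\bv\in\{0,\pm1\}^n$. The queries with $i_t=i$
have distinct owners, and there are at most $D_i$ of them. Let
$y_1\ge y_2\ge\cdots$ be the absolute values of their inner sums in
\eqref{eq:disc}. Apply \eqref{eq:jumbled} to the owners of the $\rho$ largest,
with $n_{j_t}=\abs{S_t}$ and with matching signs, so that $X\ge\rho y_\rho$.
Besides $N\le3D\rho$, we have
$N\le N_V\coloneqq\sum_{u\in V}\min\{D_u,D_i\}$.

If $\rho\ge q$, we get $y_\rho^2\lesssim1+pN_V/\rho$.
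If $\rho<q$, we get $y_\rho\lesssim\sqrt{\kappa q/\rho}+q/\rho$.
Since $y_\rho\lesssim\kappa$ by \eqref{eq:weights}, in this case
$y_\rho^2\lesssim\kappa q/\rho$. Summing over $\rho\le D_i$ gives
\begin{equation*}
\sum_\rho y_\rho^2\lesssim D_i+pN_V+\kappa q,
\end{equation*}
which is \eqref{eq:disc} for this $\bv$.

For a general $\bv$, the coordinates with $\abs{v_u}\le1/\kappa$ contribute
$\tO(1)$ to each inner sum, by \eqref{eq:weights}. Split the other coordinates
into $O(L)$ classes of the form $b/2<\abs{v_u}\le b$ with $b\le R$. The
restriction of $\bv$ to a class is $b$ times a convex combination of sign vectors
on that class. The left-hand side of \eqref{eq:disc} is convex in $\bv$, so each
restriction satisfies \eqref{eq:disc}. The Cauchy--Schwarz inequality over the
classes completes the proof.
\end{proof}

It remains to bound $\bmu$, especially on vertices with large $D_i$. The point is
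that a hub owns only a few of its queries, and the others reveal little about its
position. Write $\bmu_U$ for the principal submatrix indexed by $U$.

\begin{lemma}\label{lm:post}
Every transcript satisfies $\norm\bmu_F^2\lesssim Mp$. If $U$ is a set of
vertices determined by the transcript, with $\abs U\le b$ for a fixed $b\ge1$,
then $\E\norm{\bmu_U}_F^2\lesssim b\kappa$.
\end{lemma}
\begin{proof}
Since $\pi_t=p(1+\tO(\theta))$, the $t$th answer has conditional probability at
least $e^{-CL\abs{\xi_t}}$. The same holds under $\Q$. By \eqref{eq:weights},
$-\log\P(\sigma)\lesssim Mp$. The posterior law of the positions has density at
most $2/\P(\sigma)$ with respect to the product of uniform measures. For
$U\subset[n]$, let $J_U(\sigma)$ be the KL divergence of the posterior law of
$\x_U$ from the uniform product law. Then $J_U(\sigma)\lesssim Mp$, and so
$J_U(\sigma)\le d/8$ by \eqref{eq:regime}. Lemma~\ref{lm:mean} gives
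\begin{equation*}
\norm{\bmu_U}_F^2\le32J_U(\sigma)\qquad\text{for all $U$ and $\sigma$}.
\end{equation*}
This proves the first claim.

For the second, first fix a deterministic $U$ with $\abs U\le b$. By Bayes' rule,
the posterior density of $\x_U$ is at most
\begin{equation*}
\frac{2\P(\sigma\mid\x_U)}{\P(\sigma)}
=2\,\frac{\Q(\sigma)}{\P(\sigma)}
\prod_t\frac{\P(a_t\mid\cF_{t-1},\x_U)}{\Q(a_t)},
\end{equation*}
where the probabilities are evaluated at the observed answers. The factors with
$j_t\in U$ are at most $e^{CL\abs{\xi_t}}$. By \eqref{eq:owner} and
\eqref{eq:weights}, their product is at most $e^{\tO(b\kappa)}$.
Let $Y_U$ be the product of the factors with $j_t\notin U$. For such a query,
$\x_U$ is part of $\x_{-j_t}$, so \eqref{eq:rough} gives
$\pi\coloneqq\P(a_t=1\mid\cF_{t-1},\x_U)=p(1+\tO(\theta))$.
Given $\cF_{t-1}$ and $\x_U$, the factor therefore has expectation
\begin{equation*}
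\frac{\pi^2}p+\frac{(1-\pi)^2}{1-p}=1+\frac{(\pi-p)^2}{p(1-p)}
=1+\tO(p\theta^2).
\end{equation*}
Hence $\log\E Y_U\lesssim Mp\theta^2\le\kappa^2$.

Now let $U$ depend on the transcript. Jensen's inequality gives
\begin{equation*}
\E\log Y_U\le\log\sum_{\abs{U'}\le b}\E Y_{U'}\lesssim b+\kappa^2.
\end{equation*}
The expectation of $J_U(\sigma)$ is the expected logarithm of the posterior
density at the true positions. Since $\E\log(\Q(\sigma)/\P(\sigma))\le0$, we
conclude that $\E J_U(\sigma)\lesssim b\kappa+\kappa^2$. This proves the claim
for $b\ge\kappa$. For $b<\kappa$, we have
$\norm{\bmu_U}_F^2\le R^2b^2\lesssim b\kappa$.
\end{proof}

We can now prove \eqref{eq:goal}. Apply Lemma~\ref{lm:disc} to the $i$th column
of $\bmu$ and sum over $i$. On the exceptional event the left-hand side is
$\tO(M\kappa^2)$, which contributes a negligible amount. Let
$U_s=\{i:D_i\ge s\}$, so that $\abs{U_s}\le18M/s$ and
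\begin{equation*}
\sum_{u,i}\mu_{u,i}^2\min\{D_u,D_i\}=\sum_{s=1}^{9M}\norm{\bmu_{U_s}}_F^2.
\end{equation*}
By Lemma~\ref{lm:post},
\begin{equation*}
\E\sum_t\Bigl(\sum_{u\in S_t}\xi_{j_t,u}\,\mu_{u,i_t}\Bigr)^2
\lesssim M+\kappa Mp+p\sum_{s=1}^{9M}\frac{M\kappa}s
\lesssim M+M^{3/2}p^2.
\end{equation*}
Lemma~\ref{lm:linear} and \eqref{eq:regime} give
$K\lesssim(Mp+M^{3/2}p^3)/d\le2\Delta/d$. This proves Theorem~\ref{th:imp}.

\subsection{Removing the logarithms in dense graphs}\label{se:dense}
Fix $p$, and let $d$ be large and $M\le d^{2/3}$, so that $D^3\lesssim d$.
We add queries as in Section~\ref{se:prepare}, but we neither stop the algorithm
nor condition the positions. We show that
\begin{equation}\label{eq:dense}
K\le C_p\frac{M^{3/2}}d+\tO\Bigl(\frac Md\Bigr),
\end{equation}
which proves the first half of Theorem~\ref{th:dense}. All exceptional events
below have probability $O(d^{-15})$. The variables that we integrate over them
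are $O(d^5)$, so their contributions are negligible.

Here we can afford to reveal more. Let $\cH_t$ be generated by the exact values
$W_{j,i}$ on the first $t$ queried pairs. Call $j$ \emph{open} at time $t$ if
$\abs{S_t(j)}\le3D$. By the construction in Section~\ref{se:prepare}, every pair
that has not yet been queried has an open endpoint.

\emph{The conditional law.} Let $j$ be open, $S=S_t(j)$, and
$i\notin S\cup\{j\}$. Let $\bSigma$ be the Gram matrix of $\x_S$, and put
$\bw=(W_{j,u})_{u\in S}$ and $\be=(\inner{\x_u}{\x_i})_{u\in S}$. Given
$\cH_{t-1}$ and $\x_{-j}$, the projection of $\x_j$ on the span of $\x_S$ is
known, and the orthogonal component has a uniform direction. Thus, conditionally,
\begin{equation}\label{eq:exact}
W_{j,i}=h+sZ,\qquad h=\bw^\top\bSigma^{-1}\be,\qquad
s^2=\Bigl(1-\frac{\bw^\top\bSigma^{-1}\bw}d\Bigr)
\bigl(1-\be^\top\bSigma^{-1}\be\bigr),
\end{equation}
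where $Z$ has density $\varphi_{d-\abs S}$.

With probability $1-O(\varepsilon)$, all $\abs{W_{u,v}}$ with $u\ne v$ are at
most $R$, and the Gram matrix of any $3D$ or fewer points satisfies
$\norm{\bSigma-\I}\lesssim\sqrt{D/d}$. To see the second property, apply
Lemma~\ref{lm:mgf} to the off-diagonal part of $\pm r\bv\bv^\top$, for a unit
vector $\bv$ and $r^2=CDL$. This gives
$\P(\abs{\bv^\top(\bSigma-\I)\bv}\ge8r/\sqrt d)\le2e^{-2r^2}$, and we take a union
bound over the sets of points and over $1/4$-nets. When both properties hold,
\begin{equation}\label{eq:hs}
s=1+\tO(D/d),\qquad h=\frac{T_t(j,i)+\tO(1)}{\sqrt d},\qquad
T_t(j,i)\coloneqq\sum_{u\in S_t(j)}W_{j,u}W_{u,i}.
\end{equation}
In particular $\abs h\lesssim D/\sqrt d$.

We next improve this to $\abs h\lesssim\sqrt{D/d}$. Fix $j,i$ and consider
$T_t(j,i)$ in the filtration generated by $\cH_t$ and $\x_{-j}$. Stop it when $j$
ceases to be open, when $(j,i)$ is queried, or when $\x_{-j}$ or a revealed value
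violates one of the two properties. By \eqref{eq:exact} its total drift is
$\tO(D^2/\sqrt d)=\tO(\sqrt D)$. By \eqref{eq:coord} its at most $3D$ centered
increments are conditionally sub-Gaussian with parameter $\tO(1)$. Azuma's
inequality and a union bound show that, with probability $1-O(e^{-20L})$, we have
$\abs{T_t(j,i)}\lesssim\sqrt D$ and $\abs h\lesssim\sqrt{D/d}$ for all
$t,j,i$ as above.

This has two consequences. First, by \eqref{eq:coord}, \eqref{eq:exact}, and
\eqref{eq:hs}, on this event
\begin{equation*}
\P(a_t=1\mid\cH_{t-1},\x_{-j_t})=p+\alpha h+\tO(h^2+D/d)
=p+\frac{\alpha T_t(j_t,i_t)+\tO(1)}{\sqrt d}.
\end{equation*}
Since $\cF_{t-1}\subset\cH_{t-1}$, Proposition~\ref{pp:chain} and Jensen's
inequality give
\begin{equation}\label{eq:denseK}
K\le\frac{C_p}d\E\sum_t\E[T_t(j_t,i_t)\mid\cH_{t-1}]^2+\tO\Bigl(\frac Md\Bigr).
\end{equation}
Second, by Doob's inequality, with probability $1-O(e^{-15L})$ the conditional
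probability of the exceptional event given $\cH_t$ stays below $e^{-5L}$ for all
$t$. When this happens, every pair $(u,i)$ not queried before time $t$ satisfies
\begin{equation}\label{eq:unqueried}
\abs{\E[W_{u,i}\mid\cH_{t-1}]}\lesssim\sqrt{D/d}.
\end{equation}

\emph{A fourth moment bound.} For the pair $e$ queried at time $t$, let
$\overline W_e=W_e-\E[W_e\mid\cH_{t-1}]$. For $j\ne i$, define
\begin{equation*}
X_t(j,i)\coloneqq\sum_uW_{e'(u)}\overline W_{e''(u)}.
\end{equation*}
Here the sum runs over all $u$ such that both $(j,u)$ and $(u,i)$ have been
queried by time $t$, and $e'(u)$ and $e''(u)$ are the earlier and the later of
these two pairs. This process is an $\cH_t$-martingale. Using
\eqref{eq:unqueried} for each of the fewer than $3D$ terms of $T_t(j_t,i_t)$, we
see that outside the exceptional events
\begin{equation}\label{eq:compare}
\E[T_t(j_t,i_t)\mid\cH_{t-1}]=X_{t-1}(j_t,i_t)+\tO\bigl(D\sqrt{D/d}\bigr)
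=X_{t-1}(j_t,i_t)+\tO(1).
\end{equation}
Let $\B$ be the symmetric matrix with entries $B_e=W_e^2+\overline W_e^2$ on
queried pairs and zero elsewhere. The sum of the squared increments of $X(j,i)$
is at most $(\B^2)_{j,i}$. By \eqref{eq:exact}, the bound on $h$, and
$\E Z^8\le C$, we have $\E\sum_tB_{j_t,i_t}^4\le CM$. Therefore
Proposition~\ref{pp:mart} gives
\begin{equation*}
\E\sum_{j\ne i}\max_tX_t(j,i)^4\le C\E\norm{\B^2}_F^2\le C\E\norm\B_F^4
\le CM\E\sum_tB_{j_t,i_t}^4\le CM^2.
\end{equation*}
The queried pairs are distinct, so the Cauchy--Schwarz inequality yields
\begin{equation*}
\E\sum_tX_{t-1}(j_t,i_t)^2\le\sqrt{9M}\cdot\sqrt{CM^2}\le CM^{3/2}.
\end{equation*}
Together with \eqref{eq:denseK} and \eqref{eq:compare}, this proves
\eqref{eq:dense}.

\section{Detecting geometry using triangles}\label{se:pos}
We prove Theorem~\ref{th:pos} with two tests. The first is the signed triangle
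test of~\cite{BDER}. It queries all pairs among $m=\lfloor\sqrt M\rfloor$
vertices and computes
\begin{equation*}
X\coloneqq\sum_{i<j<u\le m}\xi_{i,j}\xi_{j,u}\xi_{u,i}.
\end{equation*}
The second is adaptive. Let $s=\lfloor\min\{Mp/4,\sqrt M\}\rfloor$. The test
queries vertex $1$ against $\lfloor M/2\rfloor$ other vertices. If it finds at
least $s$ neighbors, it queries all pairs among the first $s$ of them and counts
the number $Y$ of edges. Each test makes at most $M$ queries and compares its
statistic with the midpoint of the two means. In this section, $\P$ and $\E$
refer to $\cG(n,p,d)$ without conditioning.

\subsection{Estimating the means}
As in~\cite{LR}, the basic quantity is the correlation of two edges at a common
vertex,
\begin{equation*}
\gamma(\x_1,\x_2)\coloneqq\E[\xi_{1,3}\xi_{2,3}\mid\x_1,\x_2].
\end{equation*}

\begin{lemma}\label{lm:gamma}
If $\abs{W_{1,2}}\le R$, then
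\begin{equation*}
\gamma(\x_1,\x_2)=\frac{\alpha\beta W_{1,2}}{\sqrt d}+\tO\Bigl(\frac{p^2}d\Bigr)
=\tO\Bigl(\frac{p^2}{\sqrt d}\Bigr).
\end{equation*}
Moreover, $\zeta\coloneqq\E[\xi_{1,2}\xi_{2,3}\xi_{3,1}]$ satisfies
$cp^3/\sqrt d\le\zeta\le p^3$.
\end{lemma}
\begin{proof}
We have $\gamma(\x_1,\x_2)=p\,(\P(a_{2,3}=1\mid a_{1,3}=1,\x_1,\x_2)-p)$. Apply
Proposition~\ref{pp:one} with a single constraint, for which $k=1-p$, $H=0$, and
$h=\alpha W_{1,2}/(p\sqrt d)$. This gives the first claim. The event
$\abs{W_{1,2}}>R$ has probability at most $\varepsilon$. Since
$\E[\xi_{1,2}W_{1,2}]=\beta$ and $\E\abs{\xi_{1,2}}\le2p$, we obtain
\begin{equation*}
\zeta=\E[\xi_{1,2}\gamma(\x_1,\x_2)]
=\frac{\alpha\beta^2}{\sqrt d}+\tO\Bigl(\frac{p^3}d\Bigr).
\end{equation*}
The bounds follow from \eqref{eq:alpha}.
\end{proof}

The statistic $X$ has mean $0$ in $\cG(n,p)$ and $\binom m3\zeta$ in
$\cG(n,p,d)$. For the second test, rotation invariance shows that the answers at
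vertex $1$ are independent Bernoulli variables in both models. We condition on
these answers, assuming that they contain at least $s$ edges, and on $\x_1$.
In $\cG(n,p)$, the count $Y$ is then binomial with mean $\binom s2p$.
In $\cG(n,p,d)$, the chosen neighbors are independent uniform points in the cap
around $\x_1$. Two of them are adjacent with probability
\begin{equation*}
p'=\frac{\E[a_{1,2}a_{2,3}a_{3,1}]}{p^2}=p+\frac\zeta{p^2},
\qquad\text{so that}\qquad p+\frac{cp}{\sqrt d}\le p'\le2p.
\end{equation*}

\subsection{Estimating the variances}
\begin{lemma}\label{lm:var}
In both models, with the conditioning above in the case of $Y$,
\begin{equation*}
\Var X\le Cm^3p^3+\tO\Bigl(\frac{m^4p^5}d\Bigr)
\qquad\text{and}\qquad
\Var Y\le Cs^2p+\tO\Bigl(\frac{s^3p^2}d\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
In $\cG(n,p)$ the summands are uncorrelated and the bounds are immediate.
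Consider $\cG(n,p,d)$. Signed triangles that share at most one vertex are
uncorrelated, because the conditional mean of a signed triangle given one of its
positions is constant. Two that share exactly one edge have covariance at most
$\E[\xi_{1,2}^2\gamma(\x_1,\x_2)^2]\lesssim p^5/d$. Finally, using
$\xi_{i,j}^2=p(1-p)+(1-2p)\xi_{i,j}$ and the pairwise independence of edges,
\begin{equation*}
\E[\xi_{1,2}^2\xi_{2,3}^2\xi_{3,1}^2]=p^3(1-p)^3+(1-2p)^3\zeta\le2p^3.
\end{equation*}
This proves the bound for $X$.

In $Y$, each summand has variance at most $p'\le2p$, and disjoint pairs are
independent. A neighbor at position $\x_2$ is adjacent to another neighbor with
conditional probability $p+\gamma(\x_1,\x_2)/p$. Hence two pairs that share one
vertex have covariance at most
$\E[\gamma(\x_1,\x_2)^2\mid a_{1,2}=1]/p^2\lesssim p^2/d$.
\end{proof}

\subsection{Concluding the proof}
We may assume that $\Delta/d$ exceeds a large constant. Suppose first that
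$M^{3/2}p^3\ge\Delta/2$. Then $m^3p^3\ge c\Delta$ and
$m^2p\ge(mp)^2\ge c\sqrt\Delta$. By Lemmas~\ref{lm:gamma} and~\ref{lm:var} and
Chebyshev's inequality, the first test errs with probability at most
\begin{equation*}
\frac{Cd}{m^3p^3}+\tO\Bigl(\frac1{m^2p}\Bigr)\le C\sqrt{\frac d\Delta}.
\end{equation*}
Otherwise $Mp\ge\Delta/2$. Since also $M^2p^3\ge\Delta$, we have
$s^2p\ge c\Delta$. The second test finds fewer than $s$ neighbors with
probability at most $C/(Mp)$. So it errs with probability at most
\begin{equation*}
\frac C{Mp}+\frac{Cd}{s^2p}+\tO\Bigl(\frac1s\Bigr)\le C\sqrt{\frac d\Delta}.
\end{equation*}
This proves Theorem~\ref{th:pos}. For fixed $p$, the condition
$M/d^{2/3}\to\infty$ implies $\Delta/d\to\infty$, which completes the proof of
Theorem~\ref{th:dense}.

\end{document}
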